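\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SE}{\mathscr{E}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SJ}{\mathscr{J}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\WX}{\widetilde{X}}
\newcommand{\wphi}{\widetilde{\varphi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}

\title[Deformation to the normal bundle and smoothing of ropes]
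{Deformation to the normal bundle and\\ smoothing of ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the theorem of Gallego,
Gonz\'alez and Purnaprajna that a rope on a smooth curve can be smoothed
when its conormal bundle is the trace zero module of a smooth,
irreducible cover. An embedding of the rope in projective space places
the cover inside the normal bundle of the reduced curve. We move the
cover off the central fiber of the deformation to the normal bundle.
The resulting curves are embedded in projective space by construction,
and their flat limit is the rope. We also give a short, separate proof
of the companion theorem on deforming finite morphisms to embeddings.
\end{abstract}

\maketitle

\section{Introduction}

This article revisits two theorems of Gallego, Gonz\'alez and
Purnaprajna \cite{GGP}. The main one concerns the smoothing of ropes of
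arbitrary multiplicity on smooth curves. The other one, from which the
first was originally deduced, concerns the deformation of finite
morphisms to embeddings. We prove each of them directly, and the two
proofs are independent.

\medskip

A rope on a smooth, irreducible projective curve $Y$ is a thickening
$\WY$ of $Y$ in which the ideal of $Y$ has square zero and is a vector
bundle $\SE$ on $Y$, the conormal bundle of the rope. Ropes with $\SE$ of
rank one are the ribbons of Bayer and Eisenbud \cite{BE}. Consider the
following condition:
\[
(*)\qquad
\begin{gathered}
\text{there is a smooth, irreducible finite cover }
X\overset{\pi}{\longrightarrow}Y\\
\text{with } \pi_*\SO_X=\SO_Y\oplus\SE .
\end{gathered}
\]
The smoothing theorem \cite[Theorem 3.4]{GGP} says that a rope
$\WY\subset\PP^r$ which satisfies $(*)$, and for which $\SO_Y(1)$ and
$\SE(1)$ are non--special, is a flat limit of smooth, irreducible curves.
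Moreover, the embeddings of these curves degenerate to the composition
$\varphi$ of $\pi$ with the inclusion $Y\subset\PP^r$. This is
Theorem~\ref{embsmoothing} below.

\medskip

The link between ropes and degenerations of embeddings was studied by
Fong \cite{Fong} for canonical ribbons, and by Gonz\'alez \cite{Gon} for
ribbons on curves of any genus. The proof in \cite{GGP} starts from a
theorem of \cite{Gon} which finds $\WY$ in the image of a first--order
deformation of $\varphi$. It then extends that deformation to a family of
embeddings, using the moduli of curves and a theorem of Eisenbud and
Harris on general linear series.

The same authors later gave a simpler proof \cite[Theorem 2.6]{GGP2},
which is the simplest earlier one that we know. It has three
ingredients. The first is again the analysis in \cite[Section 3]{Gon} of
the normal sheaf of $\varphi$ and of the images of its first--order
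deformations. The second is an algebraic formally semiuniversal
deformation of $\varphi$ with smooth base. The third is a criterion
\cite[Proposition 1.4]{GGP2} showing that the deformed morphisms are
embeddings.

\medskip

We deform a subvariety instead of a morphism. The conormal bundle of $Y$
in $\PP^r$ surjects onto $\SE$, and $\SE$ generates the algebra
$\pi_*\SO_X$. Hence $X$ is \emph{embedded} in the total space $V$ of the
normal bundle of $Y$. Now $V$ is the central fiber of a smooth family
whose other fibers are $\PP^r$, and the normal bundle of $X$ in $V$ has no
$H^1$, so $X$ moves into those other fibers. There is then no first--order
deformation to construct and no embedding criterion to prove. Thus the
first and third ingredients above disappear, and the second is replaced
by the standard smoothness criterion for Hilbert schemes. We use no
result of \cite{Gon}, \cite{GGP} or \cite{GGP2}.

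\medskip

The tools themselves are well known. The model for the argument is the
classical family of plane quartics $Q^2=t^2F$ tending to a double conic,
in which the substitution $w=Q/t$ reveals the double cover $w^2=F$ of the
conic (see \cite[Section 3.C]{HM}). Donagi, Ein and Lazarsfeld
\cite[Section 1]{DEL} use a degeneration to the normal cone to specialize
curves on a $K3$ surface to spectral covers. The embedding of a cover in
the total space of $\SE^*$ is standard, and Deopurkar and Patel \cite{DP}
deform covers by means of it. From \cite{Gon,GGP,GGP2} we keep the idea of
encoding an embedded rope by a surjection onto $\SE$, the use of the Euler
sequence to obtain vanishing, and the final comparison of Hilbert
polynomials.

\medskip

In Section~\ref{covers} we move a cover out of the normal bundle, and in
Section~\ref{ropes} we identify the limit with the rope. These two
sections contain the whole proof of the smoothing theorem. In
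Section~\ref{firstorder} we reprove the companion result
\cite[Theorem 2.1]{GGP}, replacing the moduli of curves and the theorem of
Eisenbud and Harris by Halphen's theorem on a single curve. We do not
revisit the applications to triple ropes on $\PP^1$ in
\cite[Sections 4 and 5]{GGP}.

\medskip

\noindent\textbf{Conventions.}
Schemes are of finite type over a field $\kk$, algebraically closed and of
characteristic zero. Let $\varphi\colon X\to\PP^r$ be a morphism from a
smooth, irreducible projective curve. A \emph{one--parameter deformation}
of $\varphi$ consists of
\begin{itemize}
\item a smooth, irreducible, pointed affine curve $(T,0)$, with a regular
function $t$ that generates the ideal of $0$;
\item a smooth, proper family $\SX\to T$ of irreducible curves with
$\SX_0=X$;
\item a $T$--morphism $\Phi\colon\SX\to\PP^r_T$ with $\Phi_0=\varphi$.
\end{itemize}
The surface $\SX$ is then smooth and irreducible.

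\section{Deformation of covers contained in the normal bundle}\label{covers}

In this section we show that a non--special cover which lies in the
normal bundle of $Y$ can be deformed to curves embedded in $\PP^r$. We
first recall two standard facts.

\begin{theorem}[{\cite[Section 5]{Gro}; see also \cite[Section I.2]{Kol}}]
\label{hilb}
Let $M\to S$ be a smooth, quasi--projective morphism, and let $\Hilb(M/S)$
be the Hilbert scheme of proper subschemes of its fibers. Let $X$ be a
smooth projective curve in the fiber $M_s$ over a closed point $s$. If
$H^1(\SN_{X/M_s})=0$, then $\Hilb(M/S)\to S$ is smooth at $[X]$.
\end{theorem}

The second fact is the deformation to the normal bundle
\cite[Section 5.1]{Ful}. Let $Y\subset\PP^r$ be a smooth, irreducible
projective curve with ideal sheaf $\SI$, and let
$V=\Spec_Y\Sym(\SI/\SI^2)$ be the total space of its normal bundle
$\SN_Y$. Put
\[
\SR=\SO_{\PP^r}[\,t,\ t^{-1}\SI\,]\subset\SO_{\PP^r}[t,t^{-1}],
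\qquad
M=\Spec_{\PP^r}\SR\longrightarrow\PP^r\times\BA^1 .
\]
The scheme $M$ is open in the blow--up of $\PP^r\times\BA^1$ along
$Y\times\{0\}$, so it is quasi--projective and flat over $\BA^1$. We have
\[
\SR[t^{-1}]=\SO_{\PP^r}[t,t^{-1}],\qquad
\SR/t\SR=\bigoplus_{n\ge0}\SI^n/\SI^{n+1}=\Sym(\SI/\SI^2).
\]
In other words:
\begin{enumerate}
\item[(a)] $M\to\PP^r\times\BA^1$ is an isomorphism over $\BA^1-\{0\}$;
\item[(b)] $M_0=V$, which maps to $\PP^r$ through its projection onto $Y$;
for a local section $f$ of $\SI$, the regular function $f/t$ restricts on
$V$ to the class of $f$ in $\SI/\SI^2$.
\end{enumerate}
In particular $M\to\BA^1$ is smooth.

\begin{theorem}\label{coversmoothing}
Let $\pi\colon X\to Y$ be a finite cover, with $X$ smooth and irreducible.
Let $\varphi$ be its composition with $Y\subset\PP^r$, and assume that
$L=\pi^*\SO_Y(1)$ satisfies $H^1(L)=0$. Let
$\tau\colon\SI/\SI^2\to\pi_*\SO_X$ be an $\SO_Y$--linear map whose image
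generates $\pi_*\SO_X$ as an $\SO_Y$--algebra. Then $\varphi$ has a
one--parameter deformation $\Phi$ such that
\begin{enumerate}
\item $\Phi$ is a closed immersion over $T-\{0\}$; and
\item for every local section $f$ of $\SI$, the function $\Phi^*f/t$ is
regular and restricts to $\tau(f)$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} The curve $X$ inside $V$.

\smallskip\noindent
The map $\tau$ induces a surjection $\Sym(\SI/\SI^2)\to\pi_*\SO_X$, that is,
a closed immersion $X\hookrightarrow V$ over $Y$. Consider the composition
\[
L^{\oplus(r+1)}\twoheadrightarrow\varphi^*\ST_{\PP^r}
\twoheadrightarrow\pi^*\SN_Y=\ST_{V/Y}|_X\longrightarrow\SN_{X/V},
\]
where the first arrow comes from the Euler sequence. The last arrow is an
isomorphism wherever $\pi$ is unramified, because there $X$ is transverse to
the fibers of $V\to Y$. So the cokernel of the composition has finite
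support. Since $H^1$ is right exact on a curve and $H^1(L)=0$, we obtain
$H^1(\SN_{X/V})=0$.

\medskip\noindent
\emph{Step 2.} Moving $X$ off the central fiber.

\smallskip\noindent
By Theorem~\ref{hilb}, $\Hilb(M/\BA^1)\to\BA^1$ is smooth at $[X]$. Complete
$t$ to a regular system of parameters at $[X]$ and set the other parameters
equal to zero. This gives a smooth, irreducible affine curve $T$ through
$0=[X]$ on which $t$ is a local parameter at $0$. Let
$\SX\subset M\times_{\BA^1}T$ be the universal family. It is proper and flat
over $T$, and $\SX_0=X$. After shrinking $T$, the function $t$ vanishes only
at $0$, and all fibers of $\SX$ are smooth and connected. Let $\Phi$ be the
composition
\[
\SX\hookrightarrow M\times_{\BA^1}T\longrightarrow\PP^r\times T .
\]
Then (a) gives (1), and (b) gives both $\Phi_0=\varphi$ and (2).
\end{proof}

\section{Smoothing of ropes}\label{ropes}

In this section we apply Theorem~\ref{coversmoothing} to the map $\tau$
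defined by an embedded rope. We begin with the precise definitions.

\begin{definition}
Let $Y$ be a smooth, irreducible projective curve and let $\SE$ be a vector
bundle of rank $m-1$ on $Y$. A \emph{rope} of multiplicity $m$ on $Y$ with
\emph{conormal bundle} $\SE$ is a scheme $\WY$ with $\WY_{\mathrm{red}}=Y$, in
which the ideal of $Y$ has square zero and is isomorphic to $\SE$ as an
$\SO_Y$--module. It is \emph{smoothable} if it is the central fiber of a
flat, proper, integral family over a smooth pointed affine curve whose
other fibers are smooth and irreducible.
\end{definition}

The next statement is \cite[Theorem 3.4]{GGP}, without the assumptions
made there that $r\ge3$ and $p_a(\WY)\ge0$. Non--degeneracy of $\WY$ is needed
only for the corresponding conclusion.

\begin{theorem}\label{embsmoothing}
Let $\WY\subset\PP^r$ be a rope with conormal bundle $\SE$ on a smooth,
irreducible projective curve $Y$, and assume that
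$H^1(\SO_Y(1))=H^1(\SE(1))=0$. Let $\pi\colon X\to Y$ be a smooth, irreducible
cover with $\pi_*\SO_X=\SO_Y\oplus\SE$, and let $\varphi$ be its composition
with $Y\subset\PP^r$.

Then $\varphi$ has a one--parameter deformation $\Phi$ which is a closed
immersion over $T-\{0\}$, and whose image is a closed integral subscheme
$\SY\subset\PP^r_T$, flat over $T$, such that
\begin{enumerate}
\item for $s\ne0$, the fiber $\SY_s$ is a smooth, irreducible projective curve
with non--special hyperplane section, and is non--degenerate if $\WY$ is;
\item $\SY_0=\WY$ as subschemes of $\PP^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\SJ$ be the ideal sheaf of $\WY$ in $\PP^r$, so that
$\SI^2\subset\SJ\subset\SI$, and define
\[
\tau\colon\SI/\SI^2\twoheadrightarrow\SI/\SJ\simeq\SE\subset\pi_*\SO_X .
\]
Since $H^0(\SO_X)=\kk$, the summand $\SO_Y$ of $\pi_*\SO_X$ is the subsheaf
generated by $1$. Hence the image $\SE$ of $\tau$ generates the algebra
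$\pi_*\SO_X$. Also, $L=\pi^*\SO_Y(1)$ has
$H^1(L)=H^1(\SO_Y(1))\oplus H^1(\SE(1))=0$. Let $\Phi$ be given by
Theorem~\ref{coversmoothing}. Its image $\SY$ is closed and integral and
dominates $T$, so it is flat over $T$. For $s\neq0$ we have
$\SY_s\simeq\SX_s$.

\smallskip

We show first that $\WY\subset\SY_0$. Let $U\subset\PP^r$ be an affine open set
and let $f\in\SO(U)$ lie in the ideal of $\SY_0$. This means that $f+tG$
vanishes on $\SY$ for some $G\in\SO(U\times T)$. As $\SY_0$ contains
$\varphi(X)=Y$, we have $f\in\SI(U)$. Divide the equation
$\Phi^*f+t\,\Phi^*G=0$ by $t$ and restrict to $X$. By
Theorem~\ref{coversmoothing}~(2) we get
\begin{equation}\label{key}
\tau(f)=-\pi^*\bigl(G|_{Y\times\{0\}}\bigr).
\end{equation}
The left side lies in the summand $\SE$ and the right side in the summand
$\SO_Y$. So $\tau(f)=0$, that is, $f\in\SJ(U)$. This proves the inclusion.

\smallskip

Next, $\SY$ and $\SX$ are flat over $T$, so for $s\ne0$ and every integer $l$,
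\begin{align*}
\chi(\SO_{\SY_0}(l))&=\chi(\SO_{\SY_s}(l))
=\chi(\Phi_s^*\SO_{\PP^r}(l))=\chi(L^{\otimes l})\\
&=\chi(\SO_Y(l))+\chi(\SE(l))=\chi(\SO_{\WY}(l)).
\end{align*}
The ideal of $\WY$ in $\SY_0$ therefore has Hilbert polynomial zero, so it is
zero. This proves (2).

\smallskip

Finally, the conditions $H^1(\SO_{\SY_s}(1))=0$ and
$H^0(\SI_{\SY_s/\PP^r}(1))=0$ are open in $s$, by flatness and semicontinuity.
The first holds at $s=0$, and so does the second if $\WY$ is non--degenerate.
Shrinking $T$ gives (1).
\end{proof}

\begin{remark}
The proof gives slightly more.
\begin{enumerate}
\item To obtain \eqref{key} it is enough that $\Phi^*(f+tG)$ be divisible by
$t^2$. So the restriction $\wphi$ of $\Phi$ to $\{t^2=0\}$ satisfies
$\WY\subset(\operatorname{im}\wphi)_0\subset\SY_0=\WY$. Thus $\wphi$ is a
first--order deformation of the kind from which the proof in \cite{GGP}
starts.
\item The characteristic was used only to know that $\pi$ is generically
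unramified. Theorem~\ref{embsmoothing} therefore holds in any characteristic
if $\pi$ is separable.
\end{enumerate}
\end{remark}

As in \cite[Corollaries 2.2 and 3.7]{GGP}, the statements for abstract
ropes and covers follow.

\begin{cor}
Let $\pi\colon X\to Y$ be a finite cover of smooth, irreducible projective
curves, with trace zero module $\SE$. Then every rope on $Y$ with conormal
bundle $\SE$ is smoothable. Moreover, for a suitable projective embedding $i$
of $Y$, the morphism $i\circ\pi$ is a limit of embeddings of smooth curves.
\end{cor}

\begin{proof}
A rope on $Y$ is proper of dimension one, hence projective. Embed it by a
high power of an ample line bundle. Then $H^1(\SO_Y(1))=H^1(\SE(1))=0$ by Serre
vanishing, and Theorem~\ref{embsmoothing} applies. For the last assertion,
apply this to the split rope $\Spec_Y(\SO_Y\oplus\SE)$, where $\SE^2=0$.
\end{proof}

\section{Deformation of morphisms with prescribed first order}\label{firstorder}

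In this section we prove the companion theorem, in which an arbitrary
first--order deformation is given in advance. It is not used in the previous
sections. The statement below contains \cite[Theorem 2.1]{GGP}, where
$\varphi$ factors through a cover and $h^0(L)\ge r+1$. We write
$\Delta=\Spec\kk[t]/(t^2)$.

\begin{theorem}\label{prescribed}
Let $X$ be a smooth, irreducible projective curve and let
$\varphi\colon X\to\PP^r$, $r\ge3$, be a morphism. Assume that
$L=\varphi^*\SO_{\PP^r}(1)$ satisfies $h^1(L)=0$ and $h^0(L)\ge4$. Then every
first--order deformation $\wphi\colon\WX\to\PP^r_\Delta$ of $\varphi$ is the
restriction to $\{t^2=0\}$ of a one--parameter deformation $\Phi$ such that
$\Phi_s$ is a closed immersion for all $s\ne0$.
\end{theorem}

\begin{proof}
We use the fact that, in a family of morphisms from proper schemes to
$\PP^r$, being a closed immersion is an open condition \cite[4.6.7]{EGA}.

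\medskip\noindent
\emph{Step 1.} A smooth parameter space.

\smallskip\noindent
Fix an embedding $j\colon X\hookrightarrow\PP^n$ such that $A=j^*\SO_{\PP^n}(1)$
is non--special. The bundle $A$ extends to $\WX$ because $H^2(\SO_X)=0$, and its
sections extend because $H^1(A)=0$. So $j$ extends to a morphism
$\WX\to\PP^n_\Delta$, which is a closed immersion by Nakayama's lemma. Together
with $\wphi$, it embeds $\WX$ in $P\times\Delta$, where $P=\PP^r\times\PP^n$. This
defines a morphism $v\colon\Delta\to\Hilb(P)$ centered at $[X]$.

By the Euler sequences, $\SN_{X/P}$ is a quotient of
$L^{\oplus(r+1)}\oplus A^{\oplus(n+1)}$, so $H^1(\SN_{X/P})=0$. By
Theorem~\ref{hilb}, $[X]$ has a smooth, irreducible open neighborhood $H$ in
$\Hilb(P)$. Shrinking $H$, we may assume that it parametrizes smooth,
irreducible curves and admits an \'etale morphism $e\colon H\to\BA^h$ with
$e([X])=0$. Let $H^\circ\subset H$ be the open set of curves which are embedded
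by the projection $P\to\PP^r$.

\medskip\noindent
\emph{Step 2.} The set $H^\circ$ is not empty.

\smallskip\noindent
Let $g$ be the genus of $X$. Then $d=\deg L\ge g+3$ by Riemann--Roch. The
tuples $(L',\sigma_0,\dots,\sigma_r)$, with $L'\in\Pic^d(X)$ non--special and
$\sigma_i\in H^0(L')$, form a vector bundle over an open subset of $\Pic^d(X)$,
obtained by pushing forward a Poincar\'e bundle. Those for which the $\sigma_i$
have no common zero form an irreducible open subset $W$. It carries a family
of morphisms $\psi_w\colon X\to\PP^r$, one of which is $\varphi$.

Some $\psi_w$ is an embedding. Indeed, by Halphen's theorem, every smooth curve
of genus $g$ has a non--special very ample line bundle of each degree
$d\ge g+3$ (see \cite[IV.6.1]{Har}; for $g\le1$ any bundle of that degree will
do). By general projection \cite[IV.3.5]{Har}, four of its sections already
give an embedding.

The curves $(\psi_w,j)(X)\subset P$ define a morphism $W\to\Hilb(P)$. The
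preimage of $H$ and the set of embeddings are nonempty open subsets of $W$.
They meet, so $H^\circ\ne\emptyset$.

\medskip\noindent
\emph{Step 3.} Choice of $T$.

\smallskip\noindent
The closure $Z$ of $e(H-H^\circ)$ has dimension less than $h$. Write $e\circ v$ as
$t\mapsto ta$ with $a\in\kk^h$, and choose $b\in\kk^h$ with $a+b\notin Z$. Define
$c\colon\BA^1\to\BA^h$ by $c(t)=ta+t^2b$. Since $c(1)\notin Z$, the set $c^{-1}(Z)$
is finite.

The fiber product $\BA^1\times_{\BA^h}H$ is \'etale over $\BA^1$. Let $T$ be an
irreducible affine neighborhood of its point $0=(0,[X])$, so small that $t$
vanishes only at $0$ and $T-\{0\}$ maps into $H^\circ$. The restriction of $T\to H$
to $\{t^2=0\}=\Delta$ equals $v$, because both lift $c|_\Delta$ through $[X]$ and
$e$ is \'etale. Pulling back the universal family to $T$ and projecting it to
$\PP^r_T$, we obtain $\Phi$.
\end{proof}

\begin{thebibliography}{GGP13}

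\bibitem[BE95]{BE}
D. Bayer and D. Eisenbud, \emph{Ribbons and their canonical embeddings},
Trans. Amer. Math. Soc. \textbf{347} (1995), 719--756.

\bibitem[DP16]{DP}
A. Deopurkar and A. Patel, \emph{Vector bundles and finite covers},
arXiv:1608.01711.

\bibitem[DEL97]{DEL}
R. Donagi, L. Ein and R. Lazarsfeld, \emph{Nilpotent cones and sheaves on $K3$
surfaces}, Birational algebraic geometry, Contemp. Math. \textbf{207} (1997),
51--61. Preprint version: \emph{A non-linear deformation of the Hitchin
dynamical system}, arXiv:alg-geom/9504017.

\bibitem[Fon93]{Fong}
L.-Y. Fong, \emph{Rational ribbons and deformation of hyperelliptic curves},
J. Algebraic Geom. \textbf{2} (1993), 295--307.

\bibitem[Ful98]{Ful}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GGP08]{GGP}
F. J. Gallego, M. Gonz\'alez and B. P. Purnaprajna, \emph{Deformation of finite
morphisms and smoothing of ropes}, Compos. Math. \textbf{144} (2008), 673--688;
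arXiv:math/0502467. We count the introduction as Section 1; Theorems 2.1 and
3.4 are Theorems 1.1 and 2.4 in the journal.

\bibitem[GGP13]{GGP2}
F. J. Gallego, M. Gonz\'alez and B. P. Purnaprajna, \emph{An infinitesimal
condition to smooth ropes}, Rev. Mat. Complut. \textbf{26} (2013), 253--269.
We cite the preprint version: \emph{An infinitesimal condition to deform a
finite morphism to an embedding}, arXiv:1007.3297.

\bibitem[Gon06]{Gon}
M. Gonz\'alez, \emph{Smoothing of ribbons over curves}, J. Reine Angew. Math.
\textbf{591} (2006), 201--235; arXiv:math/0302053.

\bibitem[Gro61a]{Gro}
A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en
g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki
1960/61, expos\'e 221.

\bibitem[Gro61b]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere
partie}, Publ. Math. IH\'ES \textbf{11} (1961).

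\bibitem[HM98]{HM}
J. Harris and I. Morrison, \emph{Moduli of curves}, Graduate Texts in
Mathematics 187, Springer, 1998.

\bibitem[Har77]{Har}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem[Kol96]{Kol}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\end{thebibliography}

\end{document}
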